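# Fully Coupled Multidimensional Forward-Backward Stochastic Differential Equations with Continuous Coefficients and Z-Dependent Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fully coupled Markovian forward-backward stochastic differential equations whose diffusion coefficient depends on $Z$ have weak solutions, on any finite time interval and in any dimensions. The coefficients are Borel in $(t,x)$, continuous in $(y,z)$ and subject to growth bounds, and $\sigma$ is bounded and uniformly nondegenerate. No Lipschitz, monotonicity or smallness condition is imposed. The only structural requirement is that the roots of $z=p\,\sigma(t,x,y,z)$ form a totally disconnected set or admit a continuous branch. When the coefficients are given as functions of $Z\sigma^{-1}$, even this is unnecessary. The proof uses a Markov representation common to all initial points and a domination of occupation measures that is uniform over the approximating forward processes. As an application, several large investors whose positions jointly determine the volatility can replicate their claims simultaneously.

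**Keywords:** Forward-backward stochastic differential equations, Weak solutions, Continuous coefficients, Local domination, Markov representation, Large investors

**Mathematics Subject Classification:** 60H10, 60H30, 35K59

## 1 Introduction

Antonelli [1] solved forward-backward stochastic differential equations (FBSDEs) on short time intervals and showed that Lipschitz coefficients do not guarantee a solution on a long one. Solvability on an arbitrary interval has been a central question ever since. We study the fully coupled system

$$
\begin{cases}
X_s=x+\displaystyle\int_t^s b(r,X_r,Y_r,Z_r)\,dr+\int_t^s\sigma(r,X_r,Y_r,Z_r)\,dW_r,\\[2mm]
Y_s=g(X_T)+\displaystyle\int_s^T f(r,X_r,Y_r,Z_r)\,dr-\int_s^T Z_r\,dW_r,
\end{cases}\tag{1.1}
$$

where $X$ and $W$ take values in $\mathbb R^n$, $Y$ takes values in $\mathbb R^m$, and $\sigma$ depends on $Z$. If $Y_s=u(s,X_s)$, then $Z$ must be a root of

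$$z=p\,\sigma(t,x,y,z)\tag{1.2}$$

at $(y,p)=(u,Du)$, and $u$ formally solves

$$\partial_tu+\tfrac12\sigma\sigma^\top(t,x,u,z):D^2u+Du\,b(t,x,u,z)+f(t,x,u,z)=0.\tag{1.3}$$

The dependence of $\sigma$ on $z$ has two consequences. Equation (1.2) may have many roots and no continuous branch of roots. Moreover, (1.3) becomes a system whose leading coefficient depends on the whole gradient, and the classical gradient estimates do not cover such systems.

The known global results avoid these difficulties in different ways. The four step scheme of Ma, Protter and Yong [24], see also [26], treats smooth nondegenerate coefficients when $\sigma$ does not depend on $z$, or when $m=1$ and (1.2) has a regular solution. Delarue [8] reduced smoothness to Lipschitz continuity for $\sigma=\sigma(t,x,y)$. The continuation method [15, 31, 34] allows dependence on $z$ under monotonicity conditions, and Pardoux and Tang [30] allow it under weak coupling. Ma, Wu, Zhang and Zhang [25] treat scalar equations under conditions that keep $\sigma_zu_x$ away from $1$. Fromm and Imkeller [11] construct $u$ on a maximal interval, which may end when the Lipschitz constants of $u$ in $x$ and of $\sigma$ in $z$ have product $1$.

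Weak solutions of FBSDEs were introduced by Antonelli and Ma [2]; see [4] for the purely backward case. The Markovian existence theorems of Delarue and Guatteri [10], Ma, Zhang and Zheng [28] and Ma and Zhang [27] concern a diffusion coefficient that does not depend on $z$. So do the results of Nam and Xu [29] on measurable coefficients. The work closest to ours is that of Wang and Zhang [32]. They write the coefficients as functions of $Z\sigma^{-1}$ and obtain weak solutions for scalar $Y$ under additional regularity. We know of no global existence theorem for multidimensional $Y$ and $z$-dependent $\sigma$ without monotonicity, smallness or special structure. This paper provides one.

Our starting point is a method for decoupled equations, due to Hamadène, Lepeltier and Peng [13] and recently extended to the infinite horizon by Hamadène, Shi and Wu [14]. One represents the approximate solutions by deterministic functions of $(s,X_s)$ that are common to all initial points. Compactness is proved in the state space, and a local $L^q$-domination of the laws of $X$ connects the state space with the processes. No modulus of continuity of the generator is ever used.

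In [13, 14] the forward process is fixed, so its density has Gaussian bounds and $Z^k$ converges by Itô's formula for $|Y^k-Y^l|^2$. Here every approximation has its own forward process, and both tools are lost. Krylov's estimate supplies the domination (Lemma 3.3). Three further steps are needed.

- **Compactness of the gradients.** Adding variables turns (1.3) into a scalar equation. The $W^{2,\varepsilon}$ estimate of Lin [23] and Wang [33] then makes the gradients converge in measure (Lemmas 3.5 and 4.3).
- **Absence of concentration.** Convergence in measure could still leave a singular martingale in the limit. We exclude this by proving that $|Z^k|^2$ is locally uniformly integrable (Lemma 4.4). The proof is a stopping time version of Gehring's argument [12].
- **Choice of a root.** We select a root of (1.2) whose discontinuities lie on surfaces so rough that $(u,Du)$ meets them only on a null set (Lemma 5.2). This combines essential sets of fixed points [17] with Bressan's idea [5] of placing discontinuities where solutions cannot stay. Functions that agree with no Lipschitz function on a set of positive measure were used, for a nonexistence result in stochastic games, by Levy and McLennan [22].

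We obtain the following results.

(i) System (1.1) has a Markovian weak solution for all $n$, $m$ and $T$ if the roots of (1.2) form a totally disconnected set or admit a continuous branch (Theorem 5.1). This covers, for example, $\sigma=2+\sin z$ with terminal data of arbitrary slope.

(ii) In the formulation of [32], existence holds for multidimensional $Y$ with no structural condition (Theorem 4.2).

(iii) Any number of large investors can hedge simultaneously (Theorem 6.1).

Section 2 fixes the notation, and Section 3 collects the estimates on diffusions and parabolic systems. Sections 4 and 5 prove (ii) and (i). Section 6 contains the application and Section 7 closing remarks. One lemma is proved in the Appendix.

## 2 Notations

Fix $T>0$ and $n,m\ge1$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\mathrm{Leb}$ for Lebesgue measure, and $A:B=\mathrm{Tr}(AB^\top)$. For $\kappa\in(0,1]$, $\mathbb S^j_\kappa$ is the set of symmetric $j\times j$ matrices with eigenvalues in $[\kappa,\kappa^{-1}]$. Open balls are denoted by $B_r(x)$. We set $Q_r(t,x)=[t,t+r^2)\times B_r(x)$ and omit the centre when it is the origin.

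For an $\mathbb R^m$-valued function $w$, $Dw\in\mathbb R^{m\times n}$ is the spatial Jacobian, and $a:D^2w$ is taken componentwise. For $t'\ge t$ and $(t',x')\ne(t,x)$, put

$$\mathcal Rw(t,x;t',x')=\frac{|w(t',x')-w(t,x)-Dw(t,x)(x'-x)|}{|x'-x|^2+t'-t}.$$

The constant $C$ may change from line to line and never depends on the approximation index $k$.

A *weak solution* of (1.1) consists of a filtered probability space satisfying the usual conditions, an $n$-dimensional Brownian motion $W$ of that filtration, continuous adapted processes $X,Y$, and a progressively measurable process $Z$. They must satisfy (1.1) on $[t,T]$ and

$$\mathbb E\Big[\sup_s|X_s|^2+\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds\Big]<\infty.$$

No orthogonal martingale is allowed in the backward equation.

## 3 Nondegenerate Diffusions and Parabolic Systems

We adapt the local domination of [14] to a sequence of forward processes.

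**Definition 3.1.** Let $r>1$. A sequence $(X^k)$ of continuous $\mathbb R^n$-valued processes on $[t,T]$ is *uniformly locally $L^r$-dominated* if, for every $R$, the measures

$$\mu^k_R(A)=\mathbb E\Big[\mathbf 1_{\{\sup_s|X^k_s|\le R\}}\int_t^T\mathbf 1_A(s,X^k_s)\,ds\Big]$$

have Lebesgue densities that are bounded in $L^r$ uniformly in $k$.

**Proposition 3.2** (Krylov [18, Chapter 2, Section 2]). *Let $dX_s=\beta_sds+\alpha_sdW_s$ with progressively measurable coefficients, and let $\tau$ be the exit time of $X$ from $B_R$. Suppose that $\alpha_s\alpha_s^\top\in\mathbb S^n_\kappa$ and $|\beta_s|\le K$ for $s<\tau$. Then, for every Borel function $\phi$,*

$$\mathbb E\int_t^{\tau\wedge T}|\phi(s,X_s)|\,ds\le C(n,\kappa,K,R,T)\,\|\phi\|_{L^{n+1}}.$$

By duality, processes that satisfy these bounds uniformly, for each $R$, are uniformly locally $L^{(n+1)/n}$-dominated. Domination transfers convergence from the state space to the paths, as in [18, Chapter 2, Section 6].

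**Lemma 3.3.** *Let $(X^k)$ be uniformly locally $L^r$-dominated, and suppose that $X^k\to X$ uniformly on $[t,T]$ almost surely. Let $\phi_k,\phi$ be Borel functions with $\phi_k\to\phi$ a.e. Then $\phi_k(s,X^k_s)\to\phi(s,X_s)$ in $ds\otimes d\mathbb P$-measure.*

*Proof.* Fix $R,\eta>0$. By the theorems of Egorov and Lusin, there is an open set $O$ with $\mathrm{Leb}(O)<\eta$ such that, on the compact set $F=([t,T]\times\bar B_R)\setminus O$, the function $\phi$ is continuous and $\phi_k\to\phi$ uniformly. Hölder's inequality gives $\mu^k_R(O)\le C_R\eta^{1-1/r}$.

Let $\Omega_R=\{\sup_s|X_s|<R\}$. Since $O$ is open, Fatou's lemma gives the same bound for $\mathbb E[\mathbf 1_{\Omega_R}\int_t^T\mathbf 1_O(s,X_s)ds]$. Hence $(s,X^k_s)$ and $(s,X_s)$ both lie in $F$ outside a set of measure at most

$$T\,\mathbb P(\Omega_R^c)+2C_R\eta^{1-1/r}+o(1).$$

When both lie in $F$, the difference $|\phi_k(s,X^k_s)-\phi(s,X_s)|$ is at most $\sup_F|\phi_k-\phi|$ plus the modulus of continuity of $\phi|_F$ at $\sup_s|X^k_s-X_s|$. Let $k\to\infty$, then $\eta\to0$, then $R\to\infty$. ∎

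We next recall two interior estimates for scalar equations with measurable coefficients.

**Proposition 3.4.** *Let $\mathcal C=[t_0,t_1)\times\mathcal O$, with $\mathcal O\subset\mathbb R^j$ bounded and open, and let $\mathcal K\subset\mathcal C$ be compact. Let $A:\mathcal C\to\mathbb S^j_\kappa$ be Borel, and let $U\in C^{1,2}(\mathcal C;\mathbb R)$ satisfy*

$$|U|\le K,\qquad|\partial_tU+\tfrac12A:D^2U|\le K.$$

*There are $\alpha,\varepsilon,C>0$, depending only on $j,\kappa,K,\mathcal C,\mathcal K$, with the following properties.*

*(i) The $\alpha$-Hölder norm of $U$ on $\mathcal K$ is at most $C$.*

*(ii) If $\mathcal K\subset(t_0,t_1)\times\mathcal O$, then for all $H\ge1$,*

$$\mathrm{Leb}\Big\{(t,x)\in\mathcal K:\sup_{(t',x')\in\mathcal C,\ t'\ge t}\mathcal RU(t,x;t',x')>H\Big\}\le CH^{-\varepsilon}.$$

Part (i) is the theorem of Krylov and Safonov [20]. Part (ii) is Wang's estimate [33] in the form of Daniel [7, Theorem 1.2]; see [19] for the integral version. These references use standard cylinders and forward time. The form above follows by reversing time, adding a multiple of $t$ to $\pm U$, scaling and covering.

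Both estimates extend to systems coupled through the gradient. For (i) this is known [9]. We obtain both parts by adding variables, a device familiar from Krylov's work.

**Lemma 3.5.** *Let $\mathcal O\subset\mathbb R^n$, let $a:\mathcal C\to\mathbb S^n_\kappa$ be Borel, and let $w\in C^{1,2}(\mathcal C;\mathbb R^m)$ satisfy*

$$|w|\le K,\qquad|\partial_tw+\tfrac12a:D^2w|\le K(1+|Dw|).$$

*Then both conclusions of Proposition 3.4 hold for $w$, with constants that also depend on $m$. In (ii), one may add $|Dw(t,x)|$ to the supremum.*

*Proof.* Let $h=\partial_tw+\frac12a:D^2w$. Put $h_0=h/(1+|Dw|)$ and $c_{il}=h_0D_iw^l/|Dw|$, with $c_{il}=0$ where $Dw=0$. Then

$$h=h_0+\sum_{i,l}c_{il}D_iw^l,\qquad|h_0|\le K,\qquad\sum_{i,l}|c_{il}|^2\le K^2.$$

For $\xi\in\mathbb R^m$ with $|\xi|<2$, define

$$U(t,x,\xi)=\langle\xi,w(t,x)\rangle,\qquad\gamma_{il}=\langle\xi,c_{il}\rangle,\qquad A=\begin{pmatrix}a&-\gamma\\-\gamma^\top&(1+8K^2/\kappa)I_m\end{pmatrix}.$$

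Since $|\gamma|\le2K$, the matrix $A$ is bounded and $A\ge\frac\kappa2I$. We have $D_{x_i}D_{\xi_l}U=D_iw^l$ and $D^2_\xi U=0$. Therefore

$$\partial_tU+\tfrac12A:D^2_{(x,\xi)}U=\langle\xi,h_0\rangle,$$

and Proposition 3.4 applies to $U$ on the compact set $\mathcal K\times\{|\xi|\le1\}$. This proves (i).

For (ii), use Fubini's theorem and Chebyshev's inequality. Outside a subset of $\mathcal K$ of measure $CH^{-\varepsilon}$, at least half of the points $\xi$ of the unit ball satisfy

$$\mathcal RU(t,x,\xi;t',x',\xi)\le H\quad\text{for all }(t',x')\in\mathcal C\text{ with }t'\ge t.$$

There is $c_m>0$ such that, for every unit vector $e$, the slab $\{|\langle\xi,e\rangle|\le c_m\}$ fills less than half of the unit ball. Hence $\mathcal Rw(t,x;t',x')\le H/c_m$ for all these $(t',x')$. Finally, take $t'=t$ and $x'=x+\rho e_i$ with a small fixed $\rho$. This gives $|Dw(t,x)|\le CH$. ∎

The last lemma of this section says that a solution with oscillation of order one carries a definite amount of energy at gradients of order one. It is proved in the Appendix.

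**Lemma 3.6.** *There are $\delta\in(0,1)$ and $C_0$, depending only on $n,m,\kappa$, with the following property. Let $a,b$ be Borel on $\bar Q_2$, with $a\in\mathbb S^n_\kappa$ and $|b|\le1$, and put $Lw=\partial_tw+\frac12a:D^2w+Dw\,b$. Let $X$ solve*

$$dX_s=b(s,X_s)\,ds+a^{1/2}(s,X_s)\,dW_s,\qquad X_0=0,$$

*up to the exit time $\tau$ of $(s,X_s)$ from $Q_2$. Suppose that $w\in C^{1,2}(\bar Q_2;\mathbb R^m)$ satisfies*

$$w(0,0)=0,\qquad\sup_{\bar Q_1}|w|=1,\qquad\sup_{\bar Q_2}|w|\le2,\qquad|Lw|\le\delta(1+|Dw|).$$

*Then, with $Dw$ evaluated at $(s,X_s)$,*

$$\mathbb E\int_0^\tau|Dw|^2ds\le C_0\,\mathbb E\int_0^\tau|Dw|^2\mathbf 1_{\{\delta<|Dw|\le1/\delta\}}ds.$$

## 4 Markovian FBSDEs in Gradient Form

We first consider the system

$$
\begin{cases}
dX_s=\mathsf b(s,X_s,Y_s,P_s)\,ds+\mathsf s(s,X_s,Y_s,P_s)\,dW_s,& X_t=x,\\
dY_s=-\mathsf f(s,X_s,Y_s,P_s)\,ds+P_s\,\mathsf s(s,X_s,Y_s,P_s)\,dW_s,& Y_T=g(X_T),
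\end{cases}\tag{4.1}
$$

where $P$ takes values in $\mathbb R^{m\times n}$. Weak solutions are defined as before, with $P$ in place of $Z$. We write $\theta=(y,p)\in\mathbb R^d$, where $d=m+mn$.

For use in Section 5, we allow certain discontinuities in $\theta$. Define

$$\varrho(\lambda)=\sum_{j\ge1}3^{-j}\big(\lfloor4^j\lambda\rfloor\bmod2\big),\qquad\lambda\in\mathbb R,$$

and, for $x\in\mathbb R^n$,

$$\Gamma(x)=\{\theta\in\mathbb R^d:\ \theta_i-\varrho(x_1)\text{ is a dyadic rational for some }i\}.$$

**Lemma 4.1.** *Let $E\subset\mathbb R$ have positive measure. For all large $j$, there are $\lambda,\lambda'\in E$ with $\lambda'-\lambda=4^{-j}$ and $\varrho(\lambda')-\varrho(\lambda)=3^{-j}$.*

*Proof.* We may assume that $E$ is bounded. Let $A_j=\{\lambda:\lfloor4^j\lambda\rfloor\text{ is even}\}$. For $\lambda\in A_j$, adding $4^{-j}$ changes only the $2j$-th binary digit, so it increases $\varrho$ by $3^{-j}$. As $j\to\infty$,

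$$\mathrm{Leb}(E\cap A_j)\to\tfrac12\mathrm{Leb}(E),\qquad\mathrm{Leb}\big(E\setminus(E-4^{-j})\big)\to0.$$

So $E\cap A_j\cap(E-4^{-j})$ is nonempty for large $j$. ∎

**Assumption 1.** (i) The functions $\mathsf b,\mathsf s,\mathsf f$ are Borel. For every $(t,x)$, they are continuous in $\theta$ at each point of $\mathbb R^d\setminus\Gamma(x)$. The function $g$ is continuous.

(ii) $\mathsf a:=\mathsf s\mathsf s^\top$ takes values in $\mathbb S^n_\kappa$.

(iii) For some $K,q\ge0$,

$$|\mathsf b|\le K(1+|x|),\qquad|g|\le K(1+|x|^q),\qquad|\mathsf f|\le K(1+|x|^q+|y|+|p|).$$

In particular, (i) holds for Borel coefficients that are continuous in $(y,p)$ and continuous $g$.

**Theorem 4.2.** *Under Assumption 1, there are a continuous function $u:[0,T]\times\mathbb R^n\to\mathbb R^m$ and a Borel function $\pi:[0,T]\times\mathbb R^n\to\mathbb R^{m\times n}$ with the following properties.*

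*(i) $u(T,\cdot)=g$ and $|u(t,x)|\le C(1+|x|^q)$. The function $u$ is locally Hölder continuous on $[0,T)\times\mathbb R^n$. For a.e. $(t,x)$ it is differentiable in $x$, with $Du=\pi$.*

*(ii) For every $(t,x)\in[0,T)\times\mathbb R^n$, system (4.1) has a weak solution with $Y_s=u(s,X_s)$ and $P_s=\pi(s,X_s)$.*

The proof requires an approximation scheme and two lemmas.

We regularize $\mathsf a,\mathsf b,\mathsf f$ in three steps, after extending them constantly in $t$ outside $[0,T]$.

1. Mollify in $\theta$ at scale $1/k$. The results are Lipschitz in $\theta$ on bounded sets, locally uniformly in $(t,x)$.
2. Mollify in $(t,x)$ at a scale at most $1$. Choose it so small that the supremum over $|\theta|\le k$ of the change is at most $1/k$ outside a subset of $[0,T]\times B_k$ of measure $2^{-k}$.
3. Multiply the drift and the generator by a smooth, compactly supported, $[0,1]$-valued function of $(x,\theta)$ that equals $1$ when $|x|,|\theta|\le k$.

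The resulting functions $\mathsf a_k,\mathsf b_k,\mathsf f_k$ are smooth and bounded, with bounded derivatives. They satisfy Assumption 1-(ii) and (iii) with constants independent of $k$. By the Borel–Cantelli lemma, for a.e. $(t,x)$,

$$\theta_k\to\theta\notin\Gamma(x)\quad\Longrightarrow\quad(\mathsf a_k,\mathsf b_k,\mathsf f_k)(t,x,\theta_k)\to(\mathsf a,\mathsf b,\mathsf f)(t,x,\theta).\tag{4.2}$$

Choose also $g_k\in C_c^\infty$ with $g_k\to g$ locally uniformly and $|g_k|\le C(1+|x|^q)$.

Even with smooth coefficients, the system (1.3) is not known to be solvable. We therefore introduce a delay in the leading term, in the manner of Tonelli. With $h=1/k$, put

$$\vartheta_k(t,x)=\Big(u_k(t+h^2,x),\ \Big(\frac{u_k(t+h^2,x+he_i)-u_k(t+h^2,x)}{h}\Big)_{i\le n}\Big),$$

$$a_k=\mathsf a_k(\cdot,\vartheta_k),\qquad b_k=\mathsf b_k(\cdot,\vartheta_k),\qquad f_k=\mathsf f_k(\cdot,u_k,Du_k),$$

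and consider

$$\partial_tu_k+\tfrac12a_k:D^2u_k+Du_k\,b_k+f_k=0\ \text{ on }[0,T]\times\mathbb R^n,\qquad u_k(t,\cdot)=g_k\ \text{ for }t\ge T.\tag{4.3}$$

Suppose that $u_k$ is known, bounded and Lipschitz for $t\ge T-jh^2$. Then $a_k$ and $b_k$ are known, bounded and Lipschitz for $t\ge T-(j+1)h^2$. There, (4.3) is a semilinear system with a bounded smooth nonlinearity. Linear Schauder theory [21, Chapter IV, Theorem 5.1] and the usual contraction argument give a unique solution in the Hölder space $C^{1+1/4,\,2+1/2}$. By induction, (4.3) has a classical solution with bounded derivatives $\partial_tu_k$, $Du_k$, $D^2u_k$.

For an initial point $(t,x)$, let $X^k$ be the strong solution of

$$dX^k_s=b_k(s,X^k_s)\,ds+a_k^{1/2}(s,X^k_s)\,dW_s,\qquad X^k_t=x.$$

It is a strong Markov process, and standard estimates give

$$\mathbb E\sup_s|X^k_s|^r\le C_r(1+|x|^r),\qquad\mathbb E|X^k_s-X^k_{s'}|^4\le C(1+|x|^4)|s-s'|^2\tag{4.4}$$

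for every $r>0$. By Itô's formula,

$$du_k(s,X^k_s)=-f_k(s,X^k_s)\,ds+(Du_k\,a_k^{1/2})(s,X^k_s)\,dW_s.\tag{4.5}$$

Apply Itô's formula to $|u_k(s,X^k_s)|^2$, and use Young's inequality, (4.4) and Gronwall's lemma. This yields

$$|u_k(t,x)|^2+\mathbb E\int_t^T|Du_k(s,X^k_s)|^2ds\le C(1+|x|^{2q}).\tag{4.6}$$

Consequently, for each $R$ there is $K_R\ge1$, independent of $k$, such that

$$|u_k|\le K_R,\qquad|b_k|\le K_R,\qquad|f_k|\le K_R(1+|Du_k|)\qquad\text{on }[0,T]\times B_{R+1}.\tag{4.7}$$

**Lemma 4.3.** *There are functions $u,\pi$ satisfying Theorem 4.2-(i) such that, along a subsequence, $u_k\to u$ locally uniformly on $[0,T]\times\mathbb R^n$ and*

$$Du_k\to\pi,\qquad(a_k,b_k,f_k)\to(\bar a,\bar b,\bar f):=(\mathsf a,\mathsf b,\mathsf f)(\cdot,u,\pi)\qquad\text{a.e.}$$

*Proof.* **Step 1.** We prove the convergence of $u_k$. By (4.7) and Lemma 3.5, the $u_k$ are uniformly Hölder continuous on compact subsets of $[0,T)\times\mathbb R^n$. By (4.4)–(4.6),

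$$|u_k(t,x)-g_k(x)|\le\mathbb E|g_k(X^k_T)-g_k(x)|+C(1+|x|^q)(T-t)^{1/2}.$$

The right-hand side tends to $0$ as $t\uparrow T$, uniformly in $k$ and locally uniformly in $x$. The Arzelà–Ascoli theorem gives a subsequence converging locally uniformly to a function $u$ with $u(T,\cdot)=g$. This function inherits the growth and Hölder bounds.

**Step 2.** We prove the convergence of the gradients. Put

$$\Theta_k(t,x)=|Du_k(t,x)|+\sup\{\mathcal Ru_k(t,x;t',x'):t\le t'<T,\ |x'-x|\le1\}.$$

By Lemma 3.5, for every compact $\mathcal K\subset(0,T)\times\mathbb R^n$,

$$\sup_k\mathrm{Leb}(\mathcal K\cap\{\Theta_k>H\})\le CH^{-\varepsilon}.\tag{4.8}$$

If $\Theta_k(t,x)\le H$, $\Theta_l(t,x)\le H$ and $0<r\le1$, then

$$|D_iu_k(t,x)-D_iu_l(t,x)|\le\frac2r\sup_{\bar B_1(x)}|u_k(t,\cdot)-u_l(t,\cdot)|+2Hr.$$

Let $k,l\to\infty$, then $r\to0$, then $H\to\infty$. This shows that $(Du_k)$ is Cauchy in measure on $\mathcal K$.

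If $\Theta_k(t,x)\le H$ and $t+h^2<T$, the definition of $\Theta_k$ also gives

$$|\vartheta_k(t,x)-(u_k,Du_k)(t,x)|\le CHh.$$

Hence there is a Borel function $\pi$ such that, along a further subsequence, $Du_k\to\pi$ and $\vartheta_k\to(u,\pi)$ a.e.

**Step 3.** We show that $(u,\pi)(t,x)\notin\Gamma(x)$ for a.e. $(t,x)$. Let $E_H$ be the set where $Du_k\to\pi$ and $\liminf_k\Theta_k<H$. By (4.8) and Fatou's lemma, $\bigcup_{H\in\mathbb N}E_H$ has full measure. For $(t,x)\in E_H$,

$$|\pi(t,x)|\le H,\qquad|u(t,x')-u(t,x)-\pi(t,x)(x'-x)|\le H|x'-x|^2\quad\text{if }|x'-x|\le1.\tag{4.9}$$

In particular, $Du=\pi$ on $E_H$.

Let $(t,x),(t,x')\in E_H$ with $r=|x-x'|\le\frac12$. Then $|u(t,x)-u(t,x')|\le2Hr$. Apply (4.9) to the three pairs $(x,x')$, $(x,x'+re_i)$ and $(x',x'+re_i)$. This gives

$$|(\pi(t,x)-\pi(t,x'))e_i|\le6Hr.$$

Thus every coordinate $\psi$ of $(u,\pi)$ is $6H$-Lipschitz in $x$ on $E_H$ at distances at most $\frac12$.

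Suppose that, for some constant $c$, we had $\psi(t,x)=\varrho(x_1)+c$ on a subset of $E_H$ of positive measure. By Fubini's theorem, this subset would meet some line parallel to the $x_1$-axis in positive length. Lemma 4.1 would then give $3^{-j}\le6H\,4^{-j}$ for all large $j$, which is false. Only countably many triples $(\psi,c,H)$ are involved, so the claim follows. The convergence of the coefficients now follows from (4.2). ∎

Estimate (4.6) does not prevent the energy from concentrating on small sets. The next lemma does.

**Lemma 4.4.** *For every initial point $(t,x)$, every $T'\in(t,T)$ and every $R$,*

$$\lim_{\lambda\to\infty}\sup_k\mathbb E\int_t^{T'}|Du_k(s,X^k_s)|^2\,\mathbf 1_{\{|Du_k(s,X^k_s)|\ge\lambda,\ |X^k_s|\le R\}}\,ds=0.$$

*Proof.* Choose $r_0\in(0,\frac12]$ with $r_0^2<T-T'$. With $\delta$ from Lemma 3.6, set

$$\lambda_0=\max\{4K_R/r_0,\ 2K_R^2/\delta\}.$$

Fix $k$ and $\lambda\ge\lambda_0$, and consider the compact set

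$$G_\lambda=\{(s,x')\in[t,T']\times\bar B_R:\ |Du_k(s,x')|\ge2\sqrt n\,\lambda\}.$$

**Step 1.** We attach a cylinder to each point $\mathbf x=(s_0,x_0)\in G_\lambda$. Put

$$\omega(r)=\sup_{\bar Q_r(\mathbf x)}|u_k-u_k(\mathbf x)|,\qquad r(\mathbf x)=\max\{r\in[0,r_0]:\omega(r)\ge\lambda r\}.$$

The function $r(\cdot)$ is upper semicontinuous, hence Borel. At each point of $G_\lambda$, some partial derivative of $u_k$ has norm at least $2\lambda$. Since $Du_k$ is uniformly continuous on compact sets, $\inf_{G_\lambda}r>0$.

By (4.7), $r=r(\mathbf x)$ satisfies $r\le2K_R/\lambda$. Therefore $2r\le r_0$ and $rK_R\le\delta$. By maximality, $\omega(r)=\lambda r$ and $\omega(2r)\le2\lambda r$.

Consider the rescaled function

$$w(s,x')=\frac{u_k(s_0+r^2s,\,x_0+rx')-u_k(\mathbf x)}{\lambda r},\qquad\text{so that }Dw=Du_k/\lambda.$$

The rescaled diffusion has matrix $a_k$ and drift $rb_k$, with $|rb_k|\le1$. Its generator $L$ satisfies

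$$|Lw|=\frac r\lambda|f_k|\le rK_R\big(\lambda^{-1}+|Dw|\big)\le\delta(1+|Dw|).$$

So Lemma 3.6 applies. For the diffusion started at $\mathbf x$ and its exit time $\tau$ from $Q_{2r}(\mathbf x)$,

$$\mathbb E_{\mathbf x}\int_{s_0}^\tau|Du_k|^2ds\le C_0\,\mathbb E_{\mathbf x}\int_{s_0}^\tau|Du_k|^2\mathbf 1_{\{\delta\lambda<|Du_k|\le\lambda/\delta\}}ds.\tag{4.10}$$

**Step 2.** We cover the path by these cylinders. Let $\tau_0=t$. Let $\nu_i$ be the first time $s\ge\tau_{i-1}$ at which $(s,X^k_s)\in G_\lambda$; if there is none, the construction stops. Put $\mathbf x_i=(\nu_i,X^k_{\nu_i})$, and let $\tau_i$ be the subsequent exit time from $Q_{2r(\mathbf x_i)}(\mathbf x_i)$.

The paths are continuous and $\inf_{G_\lambda}r>0$, so the construction stops almost surely. The intervals $[\nu_i,\tau_i)\subset[t,T]$ are disjoint and contain all visits to $G_\lambda$. Apply the strong Markov property and (4.10) at each $\nu_i$, and sum over $i$:

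$$I_k(\lambda):=\mathbb E\int_t^T|Du_k|^2\mathbf 1_{G_\lambda}(s,X^k_s)\,ds\le C_0\,\mathbb E\int_t^T|Du_k|^2\mathbf 1_{\{\delta\lambda<|Du_k|\le\lambda/\delta\}}ds.$$

**Step 3.** Take $\lambda_j=\lambda_0\delta^{-2j}$. The intervals $(\delta\lambda_j,\lambda_j/\delta]$ are disjoint, and $I_k$ is nonincreasing. By (4.6),

$$(J+1)I_k(\lambda_J)\le\sum_{j=0}^JI_k(\lambda_j)\le C_0C(1+|x|^{2q}).$$

Neither this bound nor $\lambda_J$ depends on $k$. Let $J\to\infty$. ∎

*Proof of Theorem 4.2.* Take $u,\pi$ and the subsequence from Lemma 4.3, and fix $(t,x)$.

**Step 1.** We pass to the limit in the time integrals. By (4.4), the laws of $X^k$ are tight. By Skorokhod's representation theorem, we may assume that $X^k\to X$ uniformly almost surely along a further subsequence. Proposition 3.2 and (4.7) show that $(X^k)$ is uniformly locally $L^{(n+1)/n}$-dominated. Lemma 3.3, (4.6) and Fatou's lemma then give

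$$\mathbb E\int_t^T|\pi(s,X_s)|^2ds<\infty.\tag{4.11}$$

Let $\phi_k$ be any of

$$b_k,\qquad f_k,\qquad a_k,\qquad Du_k\,a_k,\qquad Du_k\,a_k\,Du_k^\top,$$

and let $\phi$ be its a.e. limit. By Lemma 3.3, $\phi_k(s,X^k_s)\to\phi(s,X_s)$ in measure. On $[0,T]\times\bar B_R$ we have $|\phi_k|\le C_R(1+|Du_k|^2)$. By Lemma 4.4, the functions $\phi_k(s,X^k_s)\mathbf 1_{\{|X^k_s|\le R\}}$ are therefore uniformly integrable on $[t,T']\times\Omega$ for each $T'<T$. Moreover, $\sup_k\mathbb P(\sup_s|X^k_s|>R)\to0$ as $R\to\infty$. Hence

$$\int_t^{T'}|\phi_k(s,X^k_s)-\phi(s,X_s)|\,ds\to0\quad\text{in probability}.\tag{4.12}$$

**Step 2.** We identify the martingales. Define

$$M^k_s=X^k_s-x-\int_t^sb_k(r,X^k_r)\,dr,\qquad N^k_s=u_k(s,X^k_s)-u_k(t,x)+\int_t^sf_k(r,X^k_r)\,dr.$$

By (4.5), these are continuous martingales in the filtration of $X^k$. The brackets $\langle M^k\rangle$, $\langle N^k,M^k\rangle$ and $\langle N^k\rangle$ have densities $a_k$, $Du_ka_k$ and $Du_ka_kDu_k^\top$ along $X^k$. By (4.12), the martingales and their brackets converge uniformly on $[t,T']$ in probability. The limits of the martingales are

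$$M_s=X_s-x-\int_t^s\bar b(r,X_r)\,dr,\qquad N_s=u(s,X_s)-u(t,x)+\int_t^s\bar f(r,X_r)\,dr.$$

A limit in law of continuous local martingales, taken jointly with adapted continuous processes, is a local martingale in the filtration generated by the limit [16, Proposition IX.1.17]. Apply this to $M^k$, $N^k$ and their products minus their brackets. It follows that $M$ and $N$ are continuous local martingales on $[t,T)$ in the augmented filtration of $X$, with

$$d\langle M\rangle=\bar a\,ds,\qquad d\langle N,M\rangle=\pi\bar a\,ds,\qquad d\langle N\rangle=\pi\bar a\pi^\top ds.$$

So $N-\int_t^\cdot\pi(r,X_r)\,dM_r$ has zero quadratic variation, and it vanishes.

**Step 3.** Let $\bar{\mathsf s}=\mathsf s(\cdot,u,\pi)$, so that $\bar{\mathsf s}\bar{\mathsf s}^\top=\bar a$. By Lévy's theorem,

$$W=\int_t^\cdot\bar{\mathsf s}^{-1}(r,X_r)\,dM_r$$

is a Brownian motion. With $Y_s=u(s,X_s)$ and $P_s=\pi(s,X_s)$, both equations of (4.1) hold on $[t,T)$. By (4.11) and the continuity of $u$, they extend to $T$, and $Y_T=g(X_T)$. The required integrability follows from (4.4), (4.11) and the growth of $u$. ∎

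## 5 Existence of Solutions to FBSDEs with Z-Dependent Diffusion

We return to (1.1).

**Assumption 2.** (i) The functions $b,\sigma,f$ are Borel, and continuous in $(y,z)$ for every $(t,x)$. The function $g$ is continuous.

(ii) $\sigma$ is $n\times n$, and $\sigma\sigma^\top$ takes values in $\mathbb S^n_\kappa$.

(iii) For some $K,q\ge0$,

$$|b|\le K(1+|x|),\qquad|g|\le K(1+|x|^q),\qquad|f|\le K(1+|x|^q+|y|+|z|).$$

Let

$$\mathcal Z(t,x,y,p)=\{z\in\mathbb R^{m\times n}:z=p\,\sigma(t,x,y,z)\}.$$

This set is compact, and its elements satisfy $|z|\le\kappa^{-1/2}|p|$. It is nonempty by Brouwer's theorem.

**Assumption 3.** One of the following holds.

(a) Every set $\mathcal Z(t,x,y,p)$ is totally disconnected, for instance finite or countable.

(b) There is a Borel selection of $\mathcal Z$ that is continuous in $(y,p)$.

**Theorem 5.1.** *Under Assumptions 2 and 3, there are a continuous function $u:[0,T]\times\mathbb R^n\to\mathbb R^m$ and a Borel function $v:[0,T]\times\mathbb R^n\to\mathbb R^{m\times n}$ such that, for every $(t,x)\in[0,T)\times\mathbb R^n$, system (1.1) has a weak solution with*

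$$Y_s=u(s,X_s),\qquad Z_s=v(s,X_s).$$

*The function $u$ has the properties listed in Theorem 4.2-(i), and $v=Du\,\sigma(\cdot,u,v)$ a.e.*

The reduction to Theorem 4.2 rests on a selection lemma.

**Lemma 5.2.** *Under Assumptions 2 and 3-(a), there is a Borel function $\zeta(t,x,\theta)\in\mathcal Z(t,x,\theta)$ that is continuous in $\theta$ at every point of $\mathbb R^d\setminus\Gamma(x)$.*

*Proof.* Put $\Psi(t,x,\theta,z)=z-p\,\sigma(t,x,y,z)$. For $j\ge1$, let $I_j(x,\theta)$ be the cube containing $\theta$ in the partition

$$\varrho(x_1)(1,\dots,1)+2^{-j}\big(l+[0,1)^d\big),\qquad l\in\mathbb Z^d.$$

Let $\mathscr O$ be the countable family of nonempty finite unions of bounded open rational boxes in $\mathbb R^{m\times n}$. Fix an enumeration of the pairs $(j,O)\in\mathbb N\times\mathscr O$.

Call $(j,O)$ *essential* at $(t,x,\theta)$ if both of the following hold:

- $\Psi(t,x,\cdot,\cdot)$ has no zero on $\overline{I_j(x,\theta)}\times\partial O$;
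- the Brouwer degree $\deg(\Psi(t,x,\theta,\cdot),O,0)$ is nonzero.

By homotopy invariance, this property depends on $\theta$ only through the cube $I_j(x,\theta)$.

It is also a Borel property of $(t,x,\theta)$. Indeed, the minimum of $|\Psi|$ on $\overline{I_j}\times\partial O$ is a countable infimum of Borel functions. The map $(t,x,\theta)\mapsto\Psi(t,x,\theta,\cdot)\in C(\bar O)$ is Borel, and the degree is locally constant on the open set of maps that have no zero on $\partial O$.

**Step 1.** We define $\zeta$. Let $O_0=\mathbb R^{m\times n}$. Given $O_{i-1}$, let $(j_i,O_i)$ be the first essential pair with

$$\bar O_i\subset O_{i-1},\qquad\operatorname{diam}O_i\le1/i.$$

To see that such a pair exists, note that $\mathcal Z(t,x,\theta)\cap O_{i-1}$ is compact and totally disconnected. It therefore splits into finitely many disjoint compact pieces of diameter less than $1/(2i)$. Enclose them in members of $\mathscr O$ of diameter at most $1/i$ whose closures are disjoint and contained in $O_{i-1}$. No root lies on their boundaries.

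The degrees of these sets add up to the degree on $O_{i-1}$, which is nonzero. For $i=1$ they add up to the degree on a large ball, which equals $1$ because $\sigma$ is bounded. Hence one of them, say $O$, has nonzero degree. By continuity of $\Psi$ in $(\theta,z)$, the pair $(j,O)$ is essential for large $j$.

Let $\zeta(t,x,\theta)$ be the unique point of $\bigcap_i\bar O_i$. Every $O_i$ contains a root, so $\zeta\in\mathcal Z$. Every $O_i$ is a countably valued Borel function of $(t,x,\theta)$, so $\zeta$ is Borel.

**Step 2.** We prove continuity. Fix $(t,x)$, $\theta\notin\Gamma(x)$ and $i\ge1$. The choice of $O_1,\dots,O_i$ involves testing only finitely many pairs, so it depends only on finitely many cubes $I_j(x,\theta)$. The point $\theta$ is interior to each of them. Thus all $\theta'$ near $\theta$ produce the same $O_i$, and

$$|\zeta(t,x,\theta')-\zeta(t,x,\theta)|\le1/i.\qquad∎$$

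*Proof of Theorem 5.1.* Take $\zeta$ from Lemma 5.2 in case (a), and the given selection in case (b). Define

$$(\mathsf b,\mathsf s,\mathsf f)(t,x,y,p)=(b,\sigma,f)\big(t,x,y,\zeta(t,x,y,p)\big).$$

Since $|\zeta|\le\kappa^{-1/2}|p|$, these coefficients satisfy Assumption 1. Let $u,\pi$ and $(X,Y,P,W)$ be given by Theorem 4.2. Set $v=\zeta(\cdot,u,\pi)$ and $Z_s=v(s,X_s)$. Because $\zeta$ is a root of (1.2),

$$P_s\,\mathsf s(s,X_s,Y_s,P_s)=P_s\,\sigma(s,X_s,Y_s,Z_s)=Z_s.$$

Hence (4.1) is exactly (1.1). The bound $|Z_s|\le\kappa^{-1/2}|P_s|$ gives the square integrability of $Z$. ∎

**Example 5.3.** Assumption 3-(a) holds in each of the following cases.

(i) $\sigma$ does not depend on $z$. Then $\mathcal Z$ is a single point.

(ii) $\sigma=\sigma_0(t,x,y)+\phi(t,x,y,z)\,\sigma_1(t,x,y)$, where $\phi$ is scalar, bounded and real analytic in $z$. Every root has the form $p\sigma_0+\lambda p\sigma_1$, where

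$$\lambda=\phi(t,x,y,p\sigma_0+\lambda p\sigma_1).$$

This analytic equation in one real variable has a bounded, hence finite, set of solutions. No restriction is placed on $n$, $m$ or the size of $\partial_z\phi$.

(iii) $n=m=1$, and $z\mapsto z/\sigma(t,x,y,z)$ is not constant on any interval.

For a concrete case, take $n=m=1$ and $\sigma=2+\sin z$. The function $z/\sigma(z)$ takes the values $0$, $3\pi/2$ and $\pi$ at $z=0$, $3\pi/2$ and $2\pi$, so it is not injective. A continuous branch of roots would be injective and unbounded in both directions, hence a homeomorphism of $\mathbb R$ with inverse $z/\sigma(z)$. So there is no continuous branch. Theorem 5.1 nevertheless gives a solution for every $T$ and every continuous $g$ of polynomial growth.

**Remark 5.4.** (i) Uniqueness in law fails under our assumptions. In the last example, let $b=f=0$ and $g(x)=px$. Each root $z$ of $z=p(2+\sin z)$ gives the solution

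$$X_s=x+(2+\sin z)(W_s-W_t),\qquad Y=pX,\qquad Z=z.$$

(ii) Strong solutions need not exist, since Barlow's examples [3] are decoupled special cases.

(iii) The upper bound on $\sigma$ cannot be removed. The following variant of a classical example shows this. Let $n=m=1$, $b=f=0$, $g(x)=x$ and $\sigma=\sqrt{1+z^2}$. This coefficient is nondegenerate, and (1.2) has at most one root. For any solution, $Y-X$ would be a martingale vanishing at $T$. That would force $Z=\sqrt{1+Z^2}$, which is impossible.

## 6 Hedging by Several Large Investors

Cvitanić and Ma [6] studied an investor whose wealth and portfolio affect the drift and volatility of prices. They solved the resulting hedging problem by the four step scheme. With several such investors the backward variable is multidimensional, and the volatility depends on all positions at once.

Let $X$ be the vector of $n$ discounted prices. Investor $i\le m$ has wealth $Y^i$, holds the row vector $P^i$ of shares, and must deliver $g^i(X_T)$ at time $T$. A *joint replication* is a weak solution of

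$$
\begin{cases}
dX_s=\mathsf b(s,X_s,Y_s,P_s)\,ds+\mathsf s(s,X_s,Y_s,P_s)\,dW_s,&X_t=x,\\
dY^i_s=P^i_s\,dX_s,&Y^i_T=g^i(X_T),\quad i\le m.
\end{cases}
$$

**Theorem 6.1.** *Let $\mathsf b,\mathsf s$ be bounded Borel functions, continuous in $(y,p)$, with $\mathsf s\mathsf s^\top\in\mathbb S^n_\kappa$. Let $g$ be continuous with polynomial growth. Then there is a continuous function $u$ such that, from every initial point, a joint replication exists with $Y_s=u(s,X_s)$. Each investor follows the delta hedge: $P^i_s=Du^i(s,X_s)$, $ds\otimes d\mathbb P$-a.e.*

*Proof.* The system is (4.1) with $\mathsf f=-p\,\mathsf b$, and Assumption 1 holds because $\mathsf b$ is bounded. Apply Theorem 4.2. By Proposition 3.2, the process $(s,X_s)$ spends no time in the null set where $\pi$ is not the derivative of $u$. ∎

## 7 Conclusion

Nondegenerate Markovian FBSDEs with $z$-dependent diffusion have weak solutions on every finite horizon and in all dimensions, under continuity and growth conditions together with Assumption 3. In gradient form, Assumption 3 is not needed. The Markov representation and domination method of [13, 14] thus survives when the forward law depends on the solution. What replaces the energy identity is compactness of the gradients in measure, combined with uniform integrability of their energy.

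Two cases are not covered here. The first is a diffusion coefficient for which (1.2) has a continuum of roots and no continuous branch. The second is a drift that is unbounded in $(y,z)$.

## Appendix A Proof of Lemma 3.6

Throughout, $\delta\le1$, and $Dw$ is evaluated along $(s,X_s)$. Since $|w|\le2$ and $\tau\le4$, Itô's formula for $|w|^2$ gives

$$\kappa\,\mathbb E\int_0^\tau|Dw|^2ds\le4+4\,\mathbb E\int_0^\tau(1+|Dw|)\,ds.$$

By Young's inequality,

$$\mathbb E\int_0^\tau|Dw|^2ds\le C_1=C_1(\kappa).\tag{A.1}$$

We claim that there is $\delta_0\in(0,1)$, depending only on $n,m,\kappa$, such that the hypotheses with any $\delta\le\delta_0$ imply

$$\mathbb E\int_0^\tau\mathbf 1_{\{|Dw|>\delta_0\}}ds\ge\delta_0.\tag{A.2}$$

Assume the claim for the moment, and choose $\delta\le\delta_0$ with $C_1\delta^2\le\delta_0/2$. By (A.1), the expected time spent in $\{|Dw|>1/\delta\}$ is at most $\delta_0/2$. Hence

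$$\mathbb E\int_0^\tau|Dw|^2\mathbf 1_{\{\delta<|Dw|\le1/\delta\}}ds\ge\delta_0^3/2,$$

and the lemma follows with $C_0=2C_1\delta_0^{-3}$.

Suppose that the claim is false. Then there are data $(a_j,b_j,X^j,\tau_j,w_j)$ satisfying the hypotheses with

$$|L_jw_j|\le\tfrac1j(1+|Dw_j|),\qquad\mathbb E\int_0^{\tau_j}\mathbf 1_{\{|Dw_j|>1/j\}}ds<\tfrac1j.\tag{A.3}$$

By Lemma 3.5, a subsequence of $(w_j)$ converges uniformly on compact subsets of $Q_2$ to a continuous function $w$. Since $\sup_{\bar Q_1}|w|=1$, there is $(t_*,x_*)\in(0,1]\times\bar B_1$ with $|w(t_*,x_*)|\ge\frac12$. We shall steer $X^j$ to this point while changing the mean of $w_j$ by $o(1)$.

**Step 1.** We change the measure. Choose $\rho\in(0,\frac12]$ such that

$$|w(t_*,x)-w(t_*,x_*)|\le\tfrac18\quad\text{for }|x-x_*|\le\rho.$$

Put $c=(2n+4)/\kappa$, and choose $\Lambda>0$ with $c^2/(16\Lambda\rho^4)\le\frac1{32}$. Define

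$$V_s=X^j_s-\frac s{t_*}x_*,\qquad\tau'=t_*\wedge\inf\{s:|V_s|\ge\rho\}.$$

Then $\tau'\le\tau_j$ and $\tau'\le1$. Call a time $s\le\tau'$ *good* if $|Dw_j(s,X^j_s)|\le1/j$, and *bad* otherwise.

By Girsanov's theorem, there is a probability $\tilde{\mathbb P}_j$ under which the drift of $X^j$ is increased by

$$\beta_s=\Big(\frac{x_*}{t_*}-\Lambda V_s-b_j(s,X^j_s)\Big)\mathbf 1_{\{s\le\tau',\ s\text{ good}\}}.$$

The process $\beta$ is bounded uniformly in $j$. So the densities $d\tilde{\mathbb P}_j/d\mathbb P$ are bounded in $L^2$. The Cauchy–Schwarz inequality, (A.1) and (A.3) give

$$\tilde{\mathbb E}_j\int_0^{\tau'}\mathbf 1_{\{s\text{ bad}\}}ds\to0,\qquad\tilde{\mathbb E}_j\int_0^{\tau'}|L_jw_j|\,ds\to0.\tag{A.4}$$

Moreover, $|Dw_j\,\beta|\le C/j$, because $\beta$ vanishes at bad times. Since $w_j(0,0)=0$, Itô's formula yields

$$\tilde{\mathbb E}_j\,w_j(\tau',X^j_{\tau'})\to0.\tag{A.5}$$

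**Step 2.** We locate $X^j_{\tau'}$. Under $\tilde{\mathbb P}_j$, the drift of $V$ at good times is $-\Lambda V$. At those times the drift of $|V|^4$ is at most

$$c|V|^2-4\Lambda|V|^4\le\frac{c^2}{16\Lambda}.$$

At bad times it is bounded uniformly in $j$. Since $V_0=0$ and $\tau'\le1$, (A.4) implies

$$\limsup_j\tilde{\mathbb P}_j(\tau'<t_*)\le\rho^{-4}\limsup_j\tilde{\mathbb E}_j|V_{\tau'}|^4\le\tfrac1{32}.$$

On $\{\tau'=t_*\}$ we have $|X^j_{t_*}-x_*|\le\rho$. On its complement we use $|w_j|\le2$ and $|w|\le2$. Therefore

$$\limsup_j\big|\tilde{\mathbb E}_j\,w_j(\tau',X^j_{\tau'})-w(t_*,x_*)\big|\le\tfrac18+\tfrac4{32}=\tfrac14.$$

This contradicts (A.5), because $|w(t_*,x_*)|\ge\frac12$. Hence (A.2) holds. ∎
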